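\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cD}{\mathsf{D}}
\DeclareMathOperator{\slack}{slack}

\begin{document}

\title{Tropical oriented matroids and spread out simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the Spread Out Simplices Conjecture of Ardila and Billey, on the positions of the apexes of a generic tropical oriented matroid, in every dimension greater than two. The possible positions are not the bases of any matroid, and recognizing them is NP-hard.
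\end{abstract}

\maketitle

\section{Introduction}

Tropical oriented matroids were introduced by Ardila and Develin \cite{AD} as a combinatorial model for arrangements of tropical hyperplanes. Their main theorem is that each one determines a subdivision of a product of two simplices $\Delta_{n-1}\times\Delta_{d-1}$. This correspondence is now known to be a bijection, by work of Oh and Yoo \cite{OY} for triangulations and of Horn \cite{Horn} in general, and it has been extended to root polytopes \cite{JYYZ}.

Ardila and Develin proposed two problems for their theory to solve. One was to prove that the triangulations of $\Delta_{n-1}\times\Delta_{d-1}$ are connected by flips; G.~Liu \cite{Liu} showed that in general they are not. The other was to determine where the $n$ apexes of a generic tropical oriented matroid can lie or, equivalently, where the $n$ unit simplices of a fine mixed subdivision of $n\Delta_{d-1}$ can lie. Ardila and Billey \cite{AB} showed that these simplices are \emph{spread out}: no subsimplex of size $k$ contains more than $k$ of them. They identified the spread out collections with the bases of the matroid of lines of $d$ generic flags, conjectured that every such collection occurs, and proved this for $d\le 3$. Ardila and Ceballos \cite{AC} proved the case $n=3$, and further classes were treated by Santos \cite{Sacyclic} and by D.~Liu and Yao \cite{LY}. Santos also disproved the related Acyclic System Conjecture of \cite{AC}, but showed that his example does not contradict the conjecture of Ardila and Billey.

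We settle this second problem in all remaining dimensions: \emph{the conjecture is false for every $d\geq 4$}, as soon as $n\geq 13$. We also rule out the natural repairs. In the same range, the collections that occur are not the bases of any matroid. When $d$ is part of the input it is NP-hard to recognize them, so unless $\mathrm{NP}=\mathrm{coNP}$ they are not described by any condition whose failure has a short certificate. On the positive side, the conjecture holds in every dimension if each coordinate of the positions takes at most two values, and ``two'' cannot be replaced by ``three.''

\medskip

Section \ref{sec:defs} fixes the notation and states the conjecture. Section \ref{sec:coloring} collects the rules governing how the apexes lie with respect to each other's hyperplanes. Section \ref{sec:thirteen} contains the main result, Theorem \ref{thm:main}, and also disproves the weak form of the conjecture posed in \cite{AC}. In Section \ref{sec:regular} we use regular triangulations to prove the positive result and the statement about matroids. Section \ref{sec:hard} proves NP-hardness, and yields a counterexample with only nine simplices for $d=6$. Section \ref{sec:questions} records what we leave open.

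\section{Basic definitions}\label{sec:defs}

We refer to \cite{DRS, Scayley} for background on triangulations and mixed subdivisions. Throughout, $d\geq 2$ and $\NN=\{0,1,2,\ldots\}$. We write $e_1,\ldots,e_d$ for the standard basis of $\RR^d$, $|u|$ for the sum of the coordinates of $u$, and $u\wedge u'$ for the coordinatewise minimum.

We call the elements of $[n]$ \textbf{points} and the elements of $[d]$ \textbf{colors}. The vertices of $\Delta_{n-1}\times\Delta_{d-1}$ are the pairs $(k,j)\in[n]\times[d]$, so a cell of a subdivision is a subgraph of $K_{n,d}$. Its \textbf{type} is $(A_1,\ldots,A_n)$, where $A_k$ is the set of colors adjacent to $k$.

\begin{thm}[{\cite{AB, AD}}]\label{thm:trees}
In a triangulation of $\Delta_{n-1}\times\Delta_{d-1}$, the maximal cells are spanning trees of $K_{n,d}$, and no cycle of $K_{n,d}$ alternates between the edges of two of them. For each point $i$ there is exactly one maximal cell $T_i$ with $A_i=[d]$.
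\end{thm}

Since $T_i$ is a tree, all the other entries of its type are singletons.

\begin{defn}
The \textbf{coloring} of a triangulation assigns to each ordered pair of distinct points $(i,k)$ the unique color $c(i,k)$ adjacent to $k$ in $T_i$. We say that $i$ \textbf{sees} $k$ in this color. The \textbf{position} of $i$ is the vector $v_i=\sum_{k\neq i}e_{c(i,k)}$.
\end{defn}

In the tropical oriented matroid, $T_i$ is the apex of the $i$th hyperplane, and $c(i,k)$ is the sector of the $k$th hyperplane which contains it. The Cayley trick turns the triangulation into a fine mixed subdivision of $n\Delta_{d-1}$, and turns $T_i$ into the unit simplex $v_i+\Delta_{d-1}$.

\begin{defn}
An \textbf{$(n,d)$-system} is a list $V=(v_1,\ldots,v_n)$ of vectors in $\NN^d$ with $|v_i|=n-1$. It is \textbf{extendable} if it is the list of positions of a triangulation of $\Delta_{n-1}\times\Delta_{d-1}$. For a nonempty set $I\subseteq[n]$, let
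\[
w(I)=\bigwedge_{i\in I}v_i, \qquad \slack(I)=n-|I|-|w(I)|.
\]
The set $I$ is \textbf{tight} if $\slack(I)=0$. The system is \textbf{spread out} if $\slack(I)\geq 0$ for all $I$.
\end{defn}

The smallest subsimplex containing the unit simplices indexed by $I$ has size $n-|w(I)|$, so this agrees with the description in the introduction. In a spread out system the vectors are distinct and $w([n])=0$.

\begin{thm}[{\cite{AB}}]\label{thm:AB}
Every extendable system is spread out. For $d\leq 3$ the converse holds.
\end{thm}

\begin{conj}[{Spread Out Simplices Conjecture, \cite[Conjecture 7.1]{AB}}]\label{conj:AB}
Every spread out system is extendable.
\end{conj}

\section{Properties of the coloring}\label{sec:coloring}

The coloring was introduced by Ardila and Billey to prove the first half of Theorem \ref{thm:AB}, and the next lemma is essentially in \cite[Section 8]{AB}.

\begin{lem}\label{lem:trans}
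In a triangulation, if $c(i,k)=c(k,l)=j$, then $i\neq l$ and $c(i,l)=j$. In other words, for each color $j$, ``seeing in $j$'' is a strict partial order.
\end{lem}

\begin{proof}
Otherwise $T_i$ contains an edge $(l,j')$ with $j'\neq j$. The edges $(k,j),(l,j')$ of $T_i$ and the edges $(k,j'),(l,j)$ of $T_k$ then form an alternating cycle.
\end{proof}

Our main tool is that a tight set looks at the remaining points as if it were a single point.

\begin{lem}\label{lem:tight}
Let $N$ be a tight set for the positions of a triangulation, and let $w=w(N)$. All points of $N$ see a given point $k\notin N$ in the same color, and we say that \textbf{$N$ sees $k$} in that color. Moreover, the following rules hold.
\begin{itemize}
\item Count: $N$ sees exactly $w_j$ points in color $j$.
\item Level: If $i$ sees $k$ in $j$, then $v_{kj}<v_{ij}$. If $N$ sees $k$ in $j$, then $v_{kj}<w_j$.
\item Inheritance: If $N$ sees $k$ in $j$ and $k$ sees $l$ in $j$, then $N$ sees $l$ in $j$.
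\end{itemize}
\end{lem}

\begin{proof}
Fix $i\in N$ and a color $j$. Among $i$ and the points of $N$ that $i$ sees in $j$, Lemma \ref{lem:trans} provides one which sees no point of $N$ in $j$. That point sees at least $w_j$ points outside $N$ in $j$, and hence so does $i$. Since $|w|=n-|N|$, equality holds for every $j$.

Therefore, for $i,i'\in N$, the edges of $T_i$ and of $T_{i'}$ at the points outside $N$ form two graphs with the same degree at every vertex. If these graphs were different, their symmetric difference would contain an alternating cycle. This proves the first assertion and the count rule.

If $i$ sees $k$ in $j$, then $i$ also sees in $j$ the $v_{kj}$ points that $k$ sees in $j$, so $v_{ij}>v_{kj}$. Choosing $i\in N$ with $v_{ij}=w_j$ gives the second level rule. Inheritance follows from Lemma \ref{lem:trans}.
\end{proof}

\begin{lem}\label{lem:restrict}
If $N$ is a tight set in an extendable system, then the system $(v_i-w(N))_{i\in N}$ is extendable. It remains extendable if we delete coordinates in which all of its vectors vanish.
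\end{lem}

\begin{proof}
By the count rule, $v_i-w(N)=\sum_{k\in N\setminus\{i\}}e_{c(i,k)}$. Restrict the triangulation to the face spanned by the points of $N$ and the undeleted colors. For $i\in N$, the tree $T_i$ restricts to the corresponding tree of that face.
\end{proof}

The last lemma of this section shortens the verification that a system is spread out.

\begin{lem}\label{lem:blocks}
Let the points of a system be partitioned into tight sets, called \textbf{blocks}. If all subsets of single blocks and all unions of blocks have nonnegative slack, then the system is spread out.
\end{lem}

\begin{proof}
Suppose that $I$ meets a block $N$. Then $w(I\cup N)$ is the minimum of $w(I)$ and $w(N)$, and $w(I\cap N)$ is at least their maximum, so
\[
\slack(I\cup N)+\slack(I\cap N)\leq\slack(I)+\slack(N)=\slack(I).
\]
Thus we can enlarge $I$ to a union of blocks without increasing its slack.
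\end{proof}

\section{Thirteen simplices in a tetrahedron}\label{sec:thirteen}

In this section the four colors are called $\cA,\cB,\cC,\cD$, in the order of the coordinates. Let $V_{13}$ be the following $(13,4)$-system. It is divided into five blocks $N_t$, and $w_t=w(N_t)$.
\[
\begin{array}{c|c|lll}
 & w_t & & & \\ \hline
N_1 & (3,1,0,7) & v_1=(3,2,0,7) & v_2=(4,1,0,7) & \\ \hline
N_2 & (5,2,1,0) & v_3=(5,2,4,1) & v_4=(5,2,3,2) & \\
    &           & v_5=(5,4,1,2) & v_6=(5,5,1,1) & v_7=(5,6,1,0) \\ \hline
N_3 & (0,4,3,4) & v_8=(0,4,4,4) & v_9=(0,5,3,4) & \\ \hline
N_4 & (1,5,5,0) & v_{10}=(1,5,6,0) & v_{11}=(2,5,5,0) & \\ \hline
N_5 & (2,0,8,1) & v_{12}=(2,0,8,2) & v_{13}=(3,0,8,1) &
\end{array}
\]

\begin{prop}\label{prop:spread}
The system $V_{13}$ is spread out.
\end{prop}

\begin{proof}
Each block is tight, so we use Lemma \ref{lem:blocks}. Among the subsets of blocks, only those of $N_2$ need attention. The subsets of $\{3,4\}$ and of $\{5,6,7\}$ are singletons, pairs of distinct vectors, or the tight set $\{5,6,7\}$. If $I\subseteq N_2$ meets both of these sets, then $w(I)=(5,2,1,h)$ and $\slack(I)=5-|I|-h$. Here $h=2$ if $I=\{4,5\}$, $h=0$ if $7\in I$, and $h=1$ otherwise, so the slack is nonnegative.

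For $st=12,13,14,15,23,24,25,34,35,45$, the number $|w_s\wedge w_t|$ equals
\[
4,\ 5,\ 2,\ 3,\ 3,\ 4,\ 3,\ 7,\ 4,\ 6.
\]
Hence a union $I$ of two or three blocks has $|I|\leq 9$ and $|w(I)|\leq 4$ if it contains $N_2$, and has $|I|\leq 6$ and $|w(I)|\leq 7$ otherwise. A union of four blocks has $|I|\leq 11$ and $|w(I)|\leq 1$. Finally, $w([13])=0$.
\end{proof}

The idea of the next proof is that each block has to choose between two ways of seeing its neighbors, and its choice forces the choice of the following block. After one trip around the five blocks, the first choice comes back reversed.

\begin{prop}\label{prop:thirteen}
The system $V_{13}$ is not extendable.
\end{prop}

\begin{proof}
Suppose that it is, and write $c_t(k)$ for the color in which $N_t$ sees $k$. We abbreviate several values by a word, as in $c_4(8,9)=\cA\cC$, and write ``via $k$'' when we use inheritance through the point $k$. If $v_i-v_k$ has only one positive coordinate, the level rule determines $c(i,k)$. This gives
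\begin{equation}\label{eq:inside}
\begin{aligned}
c(2,1)=c(11,10)=c(13,12)&=\cA, &\qquad c(1,2)=c(6,5)=c(7,5)&=\cB,\\
c(3,4)=c(8,9)=c(10,11)&=\cC, & c(12,13)&=\cD.
\end{aligned}
\end{equation}
We first examine the blocks one at a time.

\smallskip

\textit{The block $N_3$}, with $w_3=(0,4,3,4)$. By the level rule it sees both points of $N_4$ in $\cD$, which leaves two uses of $\cD$. Each of the points $4$ and $5$ sees two points in $\cD$, and these lie in $N_2$ because $w_2$ has last coordinate $0$. By inheritance, $N_3$ sees neither $4$ nor $5$ in $\cD$. The level rule now gives
\begin{equation}\label{eq:3}
c_3(4)=\cB, \qquad c_3(5)=\cC.
\end{equation}

\textit{The block $N_1$}, with $w_1=(3,1,0,7)$. By the level rule it sees all five points of $N_2$ in $\cD$, and its single $\cB$ falls in $N_5$. If it saw a point of $N_3$ in $\cD$, it would inherit both points of $N_4$, for a total of eight. So it sees both points of $N_3$ in $\cA$, and the colors left for $N_4\cup N_5$ are $\cA,\cB,\cD,\cD$. By \eqref{eq:inside} and inheritance, this $\cA$ cannot be on $11$ or $13$, and $c_1(12,13)\neq\cD\cB$. Hence
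\begin{equation}\label{eq:1}
c_1(10,11,12,13)=\cD\cD\cA\cB \quad\text{or}\quad \cA\cD\cB\cD.
\end{equation}

\textit{The block $N_2$}, with $w_2=(5,2,1,0)$. By the level rule it sees all four points of $N_3\cup N_4$ in $\cA$, and its single $\cC$ falls in $N_1$. The colors left for $N_5\cup N_1$ are $\cA,\cB,\cB,\cC$. By \eqref{eq:inside} and inheritance, this $\cA$ cannot be on $13$ or $2$, and $c_2(1,2)\neq\cB\cC$. Hence
\begin{equation}\label{eq:2}
c_2(12,13,1,2)=\cA\cB\cC\cB \quad\text{or}\quad \cB\cB\cA\cC.
\end{equation}

\textit{The block $N_5$}, with $w_5=(2,0,8,1)$. It does not use $\cB$. By the level rule, its two $\cA$'s fall among $8,9,10$, and its single $\cD$ falls among $7,10,11$.

\smallskip

\textit{The block $N_4$}, with $w_4=(1,5,5,0)$. By the level rule its single $\cA$ falls in $N_3$, and it sees both points of $N_5$ in $\cB$. It sees $N_1\cup N_2$ only in $\cB$ and $\cC$. The level rule excludes $c_4(9)=\cB$, and \eqref{eq:inside} excludes $c_4(8,9)=\cC\cA$. This leaves two cases.

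\medskip

\textbf{Case 1.} $c_4(8,9)=\cA\cC$.

Here $N_4$ sees exactly four points of $N_1\cup N_2$ in $\cC$. By \eqref{eq:3}, we have $c_4(5)=\cC$ via $9$. Since $6$ and $7$ see $5$ in $\cB$, also $c_4(6)=c_4(7)=\cC$. If $c_2(2)=\cC$, then $c_4(2)=\cC$ via $5$, and $c_4(1)=\cC$ because $1$ sees $2$ in $\cB$; that makes five points. So the first alternative of \eqref{eq:2} holds: $c_2(2)=\cB$ and $c_2(12)=\cA$.

If $c_1(12)=\cB$, then $c_2(12)=\cB$ via $2$. So the first alternative of \eqref{eq:1} holds: $c_1(12)=\cA$ and $c_1(10)=\cD$.

If $c_5(10)=\cA$, then $c_1(10)=\cA$ via $12$. So the two $\cA$'s of $N_5$ are on $8$ and $9$. Having only one $\cD$, the block $N_5$ sees some point of $N_4$ in $\cC$. Via that point $c_5(9)=\cC$, a contradiction.

\medskip

\textbf{Case 2.} $c_4(8,9)=\cB\cA$.

Here $N_4$ sees exactly two points of $N_1\cup N_2$ in $\cB$. By \eqref{eq:3}, we have $c_4(4)=\cB$ via $8$. Since $3$ sees $4$ in $\cC$, also $c_4(3)=\cB$. Therefore $c_4(2)=c_4(7)=\cC$. If $c_2(2)=\cB$, then $c_4(2)=\cB$ via $4$. So the second alternative of \eqref{eq:2} holds: $c_2(1)=\cA$ and $c_2(12)=\cB$.

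If $c_1(12)=\cA$, then $c_2(12)=\cA$ via $1$. So the second alternative of \eqref{eq:1} holds: $c_1(13)=\cD$ and $c_1(10)=\cA$.

If $c_5(10)=\cD$, then $c_1(10)=\cD$ via $13$, which is false. If $c_5(10)=\cA$, then $c_5(9)=\cA$ via $10$; this forces $c_5(8)=\cC$, and then $c_5(9)=\cC$ via $8$, which is absurd. So $c_5(10)=\cC$. Via $10$ we get $c_5(11)=c_5(7)=\cC$, and no point is left for $N_5$ to see in $\cD$. This contradiction finishes the proof.
\end{proof}

\begin{thm}\label{thm:main}
For all $d\geq 4$ and $n\geq 13$ there is a spread out $(n,d)$-system which is not extendable. Thus Conjecture \ref{conj:AB} holds for all $n$ if and only if $d\leq 3$.
\end{thm}

\begin{proof}
We enlarge $V_{13}$ by two operations, which also appear in \cite{Sacyclic}. Let $V$ be a spread out $(n,d)$-system which is not extendable. Appending a zero coordinate gives a spread out $(n,d+1)$-system. The $(n+1,d)$-system $(v_1+e_1,\ldots,v_n+e_1,ne_2)$ is also spread out, since each $I\subseteq[n]$ keeps its slack and $I\cup\{n+1\}$ has at least that slack. In both systems $[n]$ is tight, so neither is extendable, by Lemma \ref{lem:restrict}. The last statement follows from Theorem \ref{thm:AB}.
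\end{proof}

The obstruction can already be detected on the edges of the tetrahedron. Following \cite{AC}, a \textbf{system of permutations} is an ordering of $[n]$ along each edge of $\Delta_{d-1}$. It is \textbf{acyclic} if, for all $i\neq k$, directing each edge so that $i$ comes before $k$ gives an acyclic graph. If $c(i,k)$ is the source of that graph, the \textbf{positions} of the system of permutations are the vectors $\sum_{k\neq i}e_{c(i,k)}$. The Weak Spread Out Simplices Conjecture of \cite{AC} asserts that every spread out system arises in this way.

\begin{cor}
No acyclic system of permutations has positions $V_{13}$.
\end{cor}

\begin{proof}
Proposition \ref{prop:thirteen} used only Lemma \ref{lem:tight}, so we verify that lemma in this setting for $d=4$. We have $c(i,k)=j$ exactly when $i$ comes before $k$ on every edge, read starting from $j$. Hence Lemma \ref{lem:trans} holds. The only other step to check is that two points $i,i'$ of a tight set $N$ color the points outside $N$ identically. They use each color equally often there, so by Lemma \ref{lem:trans} they agree on where the two distinct colors $c(i,i')$ and $c(i',i)$ are used. If they disagree on the remaining colors $a$ and $b$, there are points $k,l$ with $c(i,k)=c(i',l)=a$ and $c(i,l)=c(i',k)=b$. Along the edge from $a$ to $b$ we then have $i<k<i'<l<i$, which is impossible.
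\end{proof}

\section{Positions in regular triangulations}\label{sec:regular}

A real $n\times d$ matrix $p$ with rows $p_1,\ldots,p_n$ defines a \textbf{regular subdivision}. Its cells are the graphs
\[
F(x,y)=\{(k,j): x_j-y_k=p_{kj}\},
\]
where $x\in\RR^d$ and $y\in\RR^n$ satisfy $x_j-y_k\leq p_{kj}$ for all $k,j$. This is the subdivision of the tropical hyperplane arrangement with apexes $p_1,\ldots,p_n$; see \cite{DS}.

\begin{lem}\label{lem:regular}
For any matrix $p$ there is a regular triangulation in which $c(i,k)=j$ whenever $j$ is the unique largest coordinate of $p_i-p_k$.
\end{lem}

\begin{proof}
A small generic perturbation of $p$ defines a triangulation and preserves unique maxima. The tree $T_i$ is $F(x,y)$ for $x=p_i$ and $y_k=\max_j(p_{ij}-p_{kj})$.
\end{proof}

\begin{thm}\label{thm:twovalues}
Let $V$ be a spread out system in which each coordinate takes at most two values. Then $V$ is the system of positions of a regular triangulation.
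\end{thm}

\begin{proof}
Since $w([n])=0$, each coordinate takes at most one nonzero value. Choose generic real numbers $q_{kj}$ for the pairs with $v_{kj}=0$. We will choose the other entries of the matrix $q$ one row at a time, using only these generic numbers.

Fix $i$, and call a pair $(k,j)$ \emph{allowed} if $v_{ij}>0=v_{kj}$. Let $J$ be a subset of the support of $v_i$, and let $I\ni i$ be the set of points which form no allowed pair with a color of $J$. Then $\sum_{j\in J}v_{ij}\leq|w(I)|\leq n-|I|$. By Hall's theorem, we can assign an allowed color to each $k\neq i$ so that each color $j$ is used $v_{ij}$ times. Let $c(i,\cdot)$ be the assignment minimizing $\sum_k q_{k,c(i,k)}$. By genericity it is the unique optimum of a transportation problem. Strict complementary slackness \cite[Section 7.9]{Schrijver} gives numbers $x_j,y_k$ with $x_j-y_k\leq q_{kj}$ on all allowed pairs, and with equality exactly when $j=c(i,k)$. Put $q_{ij}=x_j$ for $j$ in the support of $v_i$.

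Now let $p_{ij}=q_{ij}+M$ if $v_{ij}>0$, and $p_{ij}=q_{ij}$ otherwise. For large $M$, the maximum of $p_{ij}-p_{kj}$ can only be attained at a pair allowed for $i$, so it is attained only at $j=c(i,k)$. Lemma \ref{lem:regular} applies.
\end{proof}

We will see in Corollary \ref{cor:nine} that this fails for three values. Next, one might hope that Conjecture \ref{conj:AB} merely names the wrong matroid. It does not, because extendability depends on the positions inside the five blocks of $V_{13}$, and not only on the subsimplices they span.

\begin{thm}\label{thm:matroid}
For $d\geq 4$ and $n\geq 13$, the extendable $(n,d)$-systems, regarded as sets of vectors, are not the bases of a matroid.
\end{thm}

\begin{proof}
Call a set \emph{independent} if it is contained in an extendable $(n,d)$-system. We regard $\NN^4$ as a subset of $\NN^d$, and make three observations.

First, if $U$ is the system of a regular triangulation of $\Delta_{m-1}\times\Delta_3$, and $w\in\NN^d$ has $|w|=n-m$, then $w+U$ is independent. To see this, extend each row of the matrix of $U$ to length $d$ by repeating the average of its four entries, and add $w_j$ rows equal to $-Me_j$ for each $j$. For large $M$, Lemma \ref{lem:regular} gives a triangulation in which the old rows have positions $w+U$.

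Second, for each block $N_t$ of $V_{13}$, the system $(v_i-w_t)_{i\in N_t}$ comes from a regular triangulation. Indeed, apply Lemma \ref{lem:regular} to the rows $p_i=v_i$ for $i\in N_t$, with the exception $p_7=(5,6,1,-3)$.

Third, some regular triangulation of $\Delta_{12}\times\Delta_3$ has a system $V'$ with $v_i'\geq w_t$ for all $i\in N_t$. For this we take $p_i=100P_t+q_i$ for $i\in N_t$, as follows.
\[
\begin{array}{c|c|lll}
 & P_t & & & \\ \hline
N_1 & (2,2,2,2) & q_1=(0,0,-10,1) & q_2=(0,0,10,1) & \\
N_2 & (2,2,2,1) & q_3=q_7=(0,2,0,-10) & q_4=(0,1,2,10) & q_5=q_6=(0,2,0,10)\\
N_3 & (0,2,2,1) & q_8=(-10,0,0,0) & q_9=(10,0,0,0) & \\
N_4 & (0,2,2,0) & q_{10}=(0,1,0,10) & q_{11}=(0,1,0,-10) & \\
N_5 & (0,0,2,0) & q_{12}=(1,10,0,0) & q_{13}=(1,-10,0,0) &
\end{array}
\]
For $i\in N_t$ and $k\notin N_t$, the unique largest coordinate of $p_i-p_k$ is shown below. The colors in row $t$ add up to $w_t$, as required.
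\[
\begin{array}{c|ccccc}
k & 1,2 & 3,\ldots,7 & 8,9 & 10,11 & 12,13\\ \hline
N_1 & & \cD\cD\cD\cD\cD & \cA\cA & \cA\cD & \cD\cB\\
N_2 & \cC\cB & & \cA\cA & \cA\cA & \cA\cB\\
N_3 & \cC\cB & \cD\cB\cC\cC\cD & & \cD\cD & \cB\cB\\
N_4 & \cC\cB & \cC\cB\cC\cC\cC & \cA\cB & & \cB\cB\\
N_5 & \cC\cC & \cC\cC\cC\cC\cC & \cA\cC & \cA\cD &
\end{array}
\]

Suppose now that we have a matroid, and let $a=(n-13)e_1$. By Theorem \ref{thm:AB}, the set of vectors $v\geq a+w_t$ has rank at most $|N_t|$. By the first two observations it contains the independent set $\{a+v_i: i\in N_t\}$, which therefore spans it. Hence the span of $a+V_{13}$ contains $a+V'$, an independent set of size $13$. So $a+V_{13}$ is independent. It is tight in any system which contains it, so Lemma \ref{lem:restrict} contradicts Proposition \ref{prop:thirteen}.
\end{proof}

\section{Deciding extendability}\label{sec:hard}

In Section \ref{sec:thirteen} a single choice was passed around a cycle of blocks. With more colors we can build a network of such choices. We first describe the network on its own.

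\begin{defn}
A \textbf{pointing game} consists of a set of $r\geq 3$ \textbf{players}, a permutation $t\mapsto t^+$ of the players without fixed points, and, for each $t$ and each $s\notin\{t,t^+\}$, one of four rules for when $s$ is \textbf{available} to $t$: always; never; exactly when $s$ points at $t^+$; or exactly when $s$ does not point at $t^+$. A \textbf{solution} makes each player $t$ point at a player $\pi(t)$, so that $\pi(t)$ is available to $t$ if any player is, and $\pi(t)=t^+$ otherwise.
\end{defn}

We associate a system to a game. Each player $q$ \textbf{owns} two colors $\alpha_q$ and $\beta_q$, so that $d=2r$. For $q=t^+$, define a tree $\Gamma_q$ whose vertices are colors. It has the \textbf{central edge} $\alpha_q\beta_q$, and two pendant vertices $\alpha_{s^+},\beta_{s^+}$ for each $s\notin\{t,q\}$, which we call \textbf{leaves}. Each leaf is joined by a \textbf{leaf edge} to its \textbf{parent}:
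\begin{itemize}
\item The parent of $\beta_{s^+}$ is $\alpha_q$ if pointing at $q$ makes $s$ available to $t$, and is $\beta_q$ otherwise.
\item The parent of $\alpha_{s^+}$ is $\alpha_q$ if not pointing at $q$ makes $s$ available to $t$, and is $\beta_q$ otherwise.
\end{itemize}
Let $N_q$ be the set of the $m=2r-3$ edges of $\Gamma_q$. Let $z_q\in\NN^d$ be the sum of $e_{\text{parent}(j)}$ over the leaves $j$, so that $|z_q|=m-1$. The set of points is the disjoint union of the sets $N_q$, so $n=rm$. For $i\in N_t$ we put
\[
v_i=w_t+\sum_{\substack{j\text{ a vertex of }\Gamma_t\\ j\notin i}}e_j,
\qquad\text{where}\qquad
w_t=\sum_{q\neq t}z_q+(r-2)\,e_{\alpha_{t^+}}+e_{\beta_{t^+}}.
\]
Informally, the block $N_t$ has one spare color to spend on each other block. Exactly one of these spare colors is $\beta_{t^+}$, and $t$ points at the block which receives it.

\begin{prop}\label{prop:gamespread}
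The system of a pointing game is spread out, and each $N_t$ is tight with $w(N_t)=w_t$.
\end{prop}

\begin{proof}
We have $|w_t|=(r-1)m$. A set of $k$ edges of $\Gamma_t$ covers at least $k+1$ of its $m+1$ vertices, so it has nonnegative slack, and $w(N_t)=w_t$. For a set $S$ of at least two players, $\bigwedge_{t\in S}w_t=\sum_{q\notin S}z_q$, whose coordinates add up to at most $n-|S|m$. Now apply Lemma \ref{lem:blocks}.
\end{proof}

\begin{prop}\label{prop:necessary}
If the system of a pointing game is extendable, then the game has a solution.
\end{prop}

\begin{proof}
By the count rule, an edge $i\in N_q$ sees the other edges of $\Gamma_q$ in the vertices not on $i$, once each. By the level rule it sees each edge in one of that edge's endpoints. So it sees every other leaf edge in its leaf. Consequently a leaf edge at $\alpha_q$ sees the central edge in $\beta_q$, and vice versa.

\emph{Claim: If another block sees $N_q$ in colors adding up to $z_q+e_j$, where $j$ is a vertex of $\Gamma_q$, then it sees the central edge in the endpoint nearer to $j$.} By symmetry, assume that $j$ is $\alpha_q$ or a leaf with parent $\alpha_q$. If $j$ is a leaf, it is used only once, so by inheritance it is used on its own leaf edge. If the claim failed, the central edge would thus be seen in $\beta_q$. By inheritance no leaf edge at $\beta_q$ could be seen in $\alpha_q$, so all of them would be seen in $\beta_q$ too. This uses $\beta_q$ once too often, and the claim follows.

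Fix $t$, and let $s\notin\{t,t^+\}$. In the two colors owned by $s$, the vector $w_t$ equals $z_s$, and all points outside $N_s$ have coordinates at least this large. By the level rule, $N_t$ uses these colors only on $N_s$, where they account for $m-1$ points. As this holds for every such $s$, and $N_t$ does not use the colors owned by $t$, it sees the last point of $N_s$ in a color $j(t,s)\in\{\alpha_{t^+},\beta_{t^+}\}$.

If $j(t,s)=\beta_{t^+}$, then $N_t$ inherits the points which $N_s$ sees in $\beta_{t^+}$. These lie in $N_{t^+}$, by the previous paragraph applied to $s$, and they exhaust the remaining uses of $\beta_{t^+}$ by $N_t$. So there is at most one such $s$. Let $\pi(t)$ be this player if it exists, and let $\pi(t)=t^+$ otherwise.

Write $q=t^+$, and let $k$ be the central edge of $\Gamma_q$. By the count rule, the colors in which $N_t$ sees $N_q$ add up to $z_q+e_{\alpha_q}$ if $\pi(t)\neq q$, and to $z_q+e_{\beta_q}$ if $\pi(t)=q$. By the claim, $N_t$ sees $k$ in $\alpha_q$ in the first case and in $\beta_q$ in the second. Also by the claim, for $s\notin\{t,q\}$ the block $N_s$ sees $k$ in the parent of $j(s,q)$. This is $\alpha_q$ if $s$ is available to $t$, and $\beta_q$ if it is not.

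If $\pi(t)=s\neq q$, then $N_t$ sees a point of $N_s$ in $\beta_q$ but sees $k$ in $\alpha_q$. By inheritance, $s$ is available to $t$. If $\pi(t)=q$, then $N_t$ sees a point of each such $N_s$ in $\alpha_q$ but sees $k$ in $\beta_q$. By inheritance, no player is available to $t$. Thus $\pi$ is a solution.
\end{proof}

For the converse we go beyond regular triangulations. The next lemma refines a regular subdivision using a different scale in each cell. For $\lambda>1$, an apex sees distant hyperplanes magnified, so each block can fit between the hyperplanes of the next one, all the way around a cycle.

\begin{lem}\label{lem:twolevel}
Let $P$ and $Q$ be real $n\times d$ matrices, let $\lambda>0$, and let $\mu_{ik}=\max_j(P_{ij}-P_{kj})$. Suppose that for all $i\neq k$, among the colors $j$ which attain $\mu_{ik}$, a unique color $c(i,k)$ maximizes $\lambda^{-\mu_{ik}}Q_{ij}-Q_{kj}$. Then $c$ is the coloring of a triangulation.
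\end{lem}

\begin{proof}
Start with the regular subdivision defined by $P$. Given a cell $F$, choose $x,y$ with $F\subseteq F(x,y)$, and subdivide $F$ regularly with the heights $\lambda^{y_k}Q_{kj}$. The new cells are the equality sets of the solutions $\xi,\eta$ of
\begin{equation}\label{eq:refine}
\xi_j-\eta_k\leq\lambda^{y_k}Q_{kj}\qquad\text{for }(k,j)\in F.
\end{equation}
If also $F\subseteq F(x',y')$, then $y_k-y'_k$ is constant on each connected component of the graph $F$. The inequalities \eqref{eq:refine} for different components share no variables, and passing from $y$ to $y'$ multiplies the right-hand sides in each component by a positive constant. Hence the subdivision of $F$ does not depend on the choice of $x,y$. It follows that these subdivisions agree on common faces, and form a subdivision of $\Delta_{n-1}\times\Delta_{d-1}$. Refine it to a triangulation by pulling the vertices in any order \cite{DRS}.

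Take $x=P_i$, $y_k=\mu_{ik}$ and $F=F(x,y)$. In \eqref{eq:refine}, take $\xi=Q_i$ and each $\eta_k$ as small as possible. The equality set consists of all pairs $(i,j)$ and the pairs $(k,c(i,k))$. This is a simplex, so it survives the last refinement, and it is $T_i$.
\end{proof}

\begin{prop}\label{prop:sufficient}
If a pointing game has a solution, then its system is extendable.
\end{prop}

\begin{proof}
Let $\pi$ be a solution. We apply Lemma \ref{lem:twolevel} with $\lambda=100$. For $q=t^+$ and $s\notin\{t,q\}$, define
\[
\delta_{tq}=\begin{cases} \phantom{-}0.2 & \text{if }\pi(t)\neq q,\\ -0.2 & \text{if }\pi(t)=q,\end{cases}
\qquad
\delta_{sq}=\begin{cases} \phantom{-}0.3 & \text{if } s=\pi(t),\\ \phantom{-}0.1 & \text{if $s\neq\pi(t)$ is available to $t$},\\ -0.3 & \text{if $s$ is not available to $t$},\end{cases}
\]
and let $\gamma_{ts}=\delta_{tq}-\delta_{sq}$. Because $\pi$ is a solution, $\delta_{sq}>0$ exactly when $s$ is available to $t$, and $\gamma_{ts}<0$ exactly when $\pi(t)=s$. Also $|\gamma_{ts}|\geq 0.1$. The map $(t,s)\mapsto(s,t^+)$ permutes the pairs with $s\notin\{t,t^+\}$, and $-1/\lambda$ is not an eigenvalue of a permutation matrix. So there are numbers $\kappa_{ts}$, indexed by these pairs, with
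\begin{equation}\label{eq:kappa}
\kappa_{ts}+\lambda\,\kappa_{st^+}=\lambda\,|\gamma_{ts}|.
\end{equation}

For a central edge $i=\alpha_t\beta_t$ let $u_i=e_{\alpha_t}+e_{\beta_t}$, and for the leaf edge $i$ of a leaf $j$ let $u_i=2e_j+e_{\text{parent}(j)}$. For $i\in N_t$ put $Q_i=g_t-u_i$, where $P_i$ and $g_t$ have the following entries in the colors $(\alpha_q,\beta_q)$.
\[
\begin{array}{c|ccc}
 & q=t & q=t^+ & q\notin\{t,t^+\}\\ \hline
P_i & (0,0) & (2,2) & (1,1)\\
g_t & (0,0) & \lambda^2(\delta_{tq},-\delta_{tq}) & \lambda(\kappa_{tq}+\delta_{tq},\ \kappa_{tq}-\delta_{tq})
\end{array}
\]
Let $i\in N_t$ and $k\in N_s$ be distinct. We call $\lambda^{-\mu_{ik}}Q_{ij}-Q_{kj}$ the \emph{score} of $j$. When $s\neq t$, the contribution of $u_i$ to a score is at most $0.02$ in absolute value. We omit it, since the best score will win by at least $0.2$. Upper signs refer to $\alpha$ and lower signs to $\beta$.

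\smallskip

\textit{Case 1: $s=t$.} Here $\mu_{ik}=0$ is attained by all colors, and the scores are $u_{kj}-u_{ij}$. A leaf edge $k$ is seen in its leaf, and the central edge is seen in its endpoint not on $i$. These colors add up to $v_i-w_t$.

\smallskip

\textit{Case 2: $s=t^+$.} Here $\mu_{ik}=2$ is attained by $\alpha_s$ and $\beta_s$, with scores $u_{kj}\pm\delta_{ts}$. Each leaf edge is seen in the parent of its leaf. The central edge is seen in $\beta_{t^+}$ if $\pi(t)=s$, and in $\alpha_{t^+}$ otherwise.

\smallskip

\textit{Case 3: $s\notin\{t,t^+\}$.} Here $\mu_{ik}=1$ is attained by the four colors owned by $s$ and $t^+$. Using \eqref{eq:kappa} and subtracting the common term $\kappa_{ts}$, we find that the scores are
\[
u_{kj}\pm\delta_{ts}\quad\text{for }j=\alpha_s,\beta_s,
\qquad\qquad
u_{kj}\pm\lambda\gamma_{ts}-\lambda|\gamma_{ts}|\quad\text{for }j=\alpha_{t^+},\beta_{t^+}.
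\]
Let $h$ be $\beta_{t^+}$ if $\pi(t)=s$, and $\alpha_{t^+}$ otherwise; it is a leaf of $\Gamma_s$. Its score is $u_{kh}$, while the other color of $t^+$ scores at most $-18$. So the leaf edge of $h$ is seen in $h$, and every other leaf edge is seen in the parent of its leaf. The central edge is seen in $\alpha_s$ if $\delta_{ts}>0$, and in $\beta_s$ otherwise. Now $\delta_{ts}>0$ exactly when $t$ is available to the player whose successor is $s$, so this color is the parent of $h$.

\smallskip

In Cases 2 and 3 alike, the colors in which $i$ sees $N_s$ add up to $z_s+e_{\beta_{t^+}}$ if $s=\pi(t)$, and to $z_s+e_{\alpha_{t^+}}$ otherwise. The sum over $s\neq t$ is $w_t$, so $i$ has position $v_i$.
\end{proof}

\begin{cor}\label{cor:nine}
The $(9,6)$-system consisting of
\[
(0,0,2,2,2,2),\qquad (0,1,2,2,1,2),\qquad (1,0,2,2,2,1)
\]
and their cyclic shifts by two and by four places is spread out but not extendable. Hence Conjecture \ref{conj:AB} also fails whenever $d\geq 6$ and $n\geq 9$.
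\end{cor}

\begin{proof}
This is the system of the game on $\ZZ/3\ZZ$ with $t^+=t+1$, in which $t-1$ is available to $t$ exactly when it does not point at $t+1=t-2$. In a solution, each player would point at its predecessor if and only if its predecessor does not do the same. That cannot happen on a cycle of length three. The last statement follows as in Theorem \ref{thm:main}.
\end{proof}

\begin{thm}\label{thm:hard}
It is NP-hard to decide whether a given spread out system is extendable.
\end{thm}

\begin{proof}
The system of a game can be written down in polynomial time. By Propositions \ref{prop:gamespread}, \ref{prop:necessary} and \ref{prop:sufficient}, it suffices to reduce satisfiability to the existence of a solution of a pointing game.

Take a formula in conjunctive normal form. We may assume that no clause mentions a variable twice and, by repeating clauses, that every variable occurs at least twice. As in \cite{Tovey}, replace the $k$ occurrences of each variable by new variables $x_1,\ldots,x_k$, and add the clauses $\neg x_a\vee x_{a+1}$, with indices modulo $k$. This preserves satisfiability, and in a satisfying assignment each added clause has exactly one true literal. Every variable $x$ now occurs in three distinct clauses. Let $\ell_x$ be its literal in the original clause $C_2(x)$, let $C_1(x)$ be the added clause containing $\ell_x$, and let $C_3(x)$ be the added clause containing $\neg\ell_x$.

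The game has players $x,x'$ for each variable, and players $C,C',L_C,L_C'$ for each clause. The permutation $t\mapsto t^+$ exchanges each unprimed player with its primed partner. The rules are listed below, with $C_a=C_a(x)$ and $L=L_C$; all other rules are ``never.''
\[
\begin{array}{c|c|l}
s & t & \text{$s$ is available to $t$}\\ \hline
C_1',\ C_3' & x & \text{always}\\
C_2' & x' & \text{always}\\
C_1 & x' & \text{when }\pi(C_1)=x\\
x & C_1 & \text{when }\pi(x)=C_1'\\
x' & C_2 & \text{when }\pi(x')\neq C_2'\\
x & C_3 & \text{when }\pi(x)=C_3'
\end{array}
\qquad\qquad
\begin{array}{c|c|l}
s & t & \text{$s$ is available to $t$}\\ \hline
C & L' & \text{when }\pi(C)=L\\
L' & C' & \text{when }\pi(L')=C\\
C' & L & \text{when }\pi(C')=L'\\
L & C & \text{when }\pi(L)\neq C'
\end{array}
\]

Suppose that $\pi$ is a solution, and declare $\ell_x$ true exactly when $\pi(x)=C_1(x)'$. Each of $L',C',L$ has only one player that can be available to it, so the conditions $\pi(C)=L$, $\pi(L')=C$, $\pi(C')=L'$ and $\pi(L)=C'$ are equivalent. Thus $L$ is available to $C$ exactly when $C$ does not point at $L$. It follows that $C$ points at an available player other than $L$, which must be some $x$ or $x'$. If it is $x$, then either $C=C_1(x)$ and $\ell_x$ is true, or $C=C_3(x)$ and $\ell_x$ is false. If it is $x'$, then $C=C_2(x)$ and $x'$ points at $C_1(x)$. In that case $C_1(x)$ points at $x$, so $\ell_x$ is true. Hence every clause is satisfied.

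Conversely, take a satisfying assignment. If $\ell_x$ is true, put $\pi(x)=C_1'$ and $\pi(x')=C_1$. If it is false, put $\pi(x)=C_3'$ and $\pi(x')=C_2'$. Let each clause $C$ choose a true literal, with variable $x$, and point at $x'$ if $C=C_2(x)$ and at $x$ otherwise. Let $C',L,L'$ point at their partners. When $\ell_x$ is true, it is the only true literal of $C_1(x)$, so $C_1(x)$ points at $x$ and is indeed available to $x'$. The other conditions are read off from the table, and $\pi$ is a solution.
\end{proof}

\section{Two questions}\label{sec:questions}

Theorem \ref{thm:main} determines the dimensions in which Conjecture \ref{conj:AB} holds, but we have not determined the sizes. The conjecture is true for $n\leq 3$ by \cite{AC}, and false for $n=9$ by Corollary \ref{cor:nine}.

\begin{question}
What is the least $n$ for which some spread out system is not extendable? What is the least such $n$ when $d=4$?
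\end{question}

The proof of Theorem \ref{thm:hard} uses an unbounded number of colors. For fixed $d$ the problem lies in NP, because a triangulation has only $\binom{n+d-2}{d-1}$ maximal cells.

\begin{question}
Is extendability NP-complete already for $d=4$?
\end{question}

\end{document}
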